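\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\pow}{Pow}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\spl}{SL}
\DeclareMathOperator{\sz}{Sz}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathrm{M}_{10}}

\begin{document}
\title{On groups with chordal power graph: a classification for all finite groups and the sharp bound on induced paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the finite groups whose power graph is chordal. This extends the classification of the simple groups with this property, due to Brachter and Kaja, to all finite groups, solvable or not. The result is relative to number theoretic conditions of the kind that already occur for simple groups. In one family, a normal $p$-subgroup is specified by exact fixed point conditions and not up to isomorphism.

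We also prove that an induced path in a chordal power graph has at most $15$ vertices and that this is attained. The previous bound was $19$. Finally, we show that chordality of the power graph passes to quotient groups.
\end{abstract}

\section{Introduction}

Graphs defined on the elements of a finite group turn questions about its structure into combinatorial ones; see~\cite{cameron} for a survey. In the \emph{power graph} $\pow(G)$, two distinct elements of $G$ are adjacent if one is a power of the other. A graph is \emph{chordal} if it has no induced cycle on four or more vertices, and $G$ is \emph{power-chordal} if $\pow(G)$ is chordal. Cameron~\cite{cameron} asked which finite groups are power-chordal.

Induced $4$-cycles in power graphs were studied in~\cite{doostabadi}, and nilpotent power-chordal groups in~\cite{mcm}. The work closest to ours is that of Brachter and Kaja~\cite{bk}. They classified the simple power-chordal groups, studied direct products and socles, and bounded the length of induced paths (see also~\cite{mm}). The same authors described the groups whose power graph is a cograph~\cite{bkco}, and these are now known to be power-chordal~\cite{kourovka}. Manna has determined the simple groups with chordal enhanced power graph~\cite{manna1} and has given a further sufficient condition for power-chordality~\cite{manna2}.

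Here we treat arbitrary finite groups. Throughout, $p,q,r,c$ are primes, except that $q$ is a prime power when it is the size of a field. An integer is \emph{admissible} if it has the form $p^aq^b$ with $a\geq0$ and $b\in\{0,1\}$. A group is \emph{admissible} if it has prime power order, or if it has admissible exponent and is the direct product of a cyclic $p$-group and a $q$-group that is cyclic, dihedral or of exponent $q$. The four-group counts as dihedral. A \emph{node} of $G$ is a subgroup of prime order. In the graph $\Delta(G)$, two nodes are adjacent if they commute and have different orders. We write $\Delta_{p'}(G)$ for the subgraph induced on the nodes of order different from $p$. The \emph{tori} of $\psl_2(q)$, $\pgl_2(q)$ and $\sz(q)$ are the usual cyclic subgroups, recalled in Section~\ref{sec:simple}.

\begin{thm}\label{thm:main}
A finite group $G$ is power-chordal if and only if it is of type A, B or C below.

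\medskip\noindent\textbf{Type A.} For a cyclic $p$-group $P$ and a cyclic $q$-group $Q$, with $p,q,r$ distinct, one of the following holds.
\begin{itemize}
\item[\rm(A1)] $G=P\rtimes N$, where $N$ is an admissible $p'$-group and $P\times C_N(P)$ is cyclic and admissible.
\item[\rm(A2)] $G=(P\times Q)\rtimes B$ with $P,Q\neq1$. Here $B$ is an abelian $\{p,q\}'$-group that acts faithfully and is cyclic or of prime power order. The group $C_B(P)C_B(Q)$ has prime power order, and $P\times Q$, $P\times C_B(P)$, $Q\times C_B(Q)$ and $B$ are admissible.
\item[\rm(A3)] $G=(P\times Q)\rtimes(Q_1\times B)$ with a $q$-group $Q_1\neq1$ and an $r$-group $B\neq1$. Both $P\times Q$ and $Q_1\times B$ are cyclic and admissible, $Q_1\times B$ is faithful on $P$, and $B$ is faithful on $Q$.
\end{itemize}

\noindent\textbf{Type B.} The Fitting subgroup $J$ of $G$ is a cyclic $p$-group, where $p:=2$ if $J=1$, and one of the following holds for $H=G/J$.
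\begin{itemize}
\item[\rm(B1)] $H$ is $\psl_2(q)$ or $\pgl_2(q)$ with $q\geq4$, or $p=2$ and $H=\sz(q)$ with $q\geq8$. The elements of order $p$ in $J$ are central in $G$, and the preimages of the tori of $H$ are admissible.
\item[\rm(B2)] $p$ is odd and $J$ is not central. Either $H=\pgl_2(5)$, or $|J|=p$ and $H$ is $\pgl_2(7)$, $\pgl_2(9)$, $\pgl_2(17)$ or $\M$.
\item[\rm(B3)] $p=2$ and $H$ is $\M$, $\psl_3(4)$ or $\psl_3(4)\rtimes\langle\tau\rangle$. In the last case $\tau$ is a graph-field involution and the preimage of $\langle\tau\rangle$ is cyclic.
\item[\rm(B4)] $G$ is $\alt(7)$ or $C_2\times\alt(7)$.
\end{itemize}

\noindent\textbf{Type C.} The group $P=O_p(G)$ is non-cyclic, and the $p'$-elements of $C_G(P)$ form a cyclic $c$-group $J$, possibly trivial. We identify $J$ with its image in $H=G/P$. The group $H$ is one of the following, where $K$ is its Fitting subgroup.
\begin{itemize}
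\item[\rm(H1)] $H$ is of type A.
\item[\rm(H2)] $K$ is a $q$-group, $K/J$ has an abelian subgroup of rank at most $2$ and index at most $q$, and
\begin{itemize}
\item $H=K$, or
\item $H=K\rtimes B$ for a cyclic $r$-group $B\neq1$ with $r\neq q$, and $K_1\times C_B(K_1)$ is cyclic and admissible, where $K_1$ is the centralizer in $K$ of the node of $B$, or
\item $q=2$, $H/K\cong\sym(3)$, and elements of order $3$ have cyclic centralizers in $H$.
\end{itemize}
\item[\rm(H3)] $K=D\times Q$ is admissible, where $D$ is $C_c^2$ or a dihedral $2$-group and $Q\neq1$ is a cyclic group of coprime order. Either $H$ is a Frobenius group with kernel $K$ and cyclic admissible complement, or $H=N\rtimes T$ with $N\in\{D,Q\}$ and a Sylow subgroup $T$ whose elements outside $K$ are fixed-point-free on $N$.
\item[\rm(H4)] $H$ is of type B. If $p=2$, then $H$ is $\psl_2(2^f)$, $\sz(2^f)$, $\psl_2(7)$ or $\sym(5)$. If $p$ is odd, then $H$ is $\psl_2(5)$, $\psl_2(7)$ or $\psl_2(17)$, or $H$ has a normal subgroup $\spl_2(5)$.
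\end{itemize}
Call a $p'$-node $X$ of $G$, and also its image in $H$, \emph{bound} if $p$ divides $|C_G(X)|$. The following fixed point conditions all hold.
\begin{itemize}
\item[\rm(F1)] Each component of $\Delta_{p'}(H)$ contains at most one bound node.
\item[\rm(F2)] If $X\not\leq J$ is bound, then $C_G(X)$ has a normal cyclic Sylow $p$-subgroup $S$, and $C_G(XS)$ is admissible.
\item[\rm(F3)] $T\times J$ is admissible for a Sylow $p$-subgroup $T$ of $C_G(J)$, and $C_G(g)$ is a $p'$-group for every $c$-element $g\notin J$ with $\langle g\rangle\cap J\neq1$.
\end{itemize}
\end{thm}

Condition (F3) is vacuous if $J=1$. The non-abelian simple groups of~\cite[Theorem~1.1]{bk} occur in type B with $J=1$. The solvable groups are those of type A and those of type C with quotient (H1), (H2) or (H3).

The theorem leaves two things implicit. As in~\cite{bk}, we do not decide for which $q$ the torus orders are admissible. Also, we do not list the groups $P$ of type C up to isomorphism. If $\alpha$ is an automorphism of prime order $q\neq p$ of any $p$-group $P$, the theorem says that $P\rtimes\langle\alpha\rangle$ is power-chordal exactly when $C_P(\alpha)$ is cyclic. A list would therefore contain every $p$-group with a fixed-point-free automorphism of prime order. The same obstacle is present for cographs~\cite{bkco}.

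Our starting point is the observation in~\cite[Section~3]{bk} that induced cycles correspond to cycles of commuting elements of prime order. We turn it into an exact criterion, which requires $\Delta(G)$ to be a forest. Since $G$ acts on this forest, its trees can be rooted in an invariant way. Thompson's $A\times B$ lemma then determines the direction of many edges, and most of the proof consists in finding a node that would have two parents.

The same method gives the optimal form of~\cite[Theorem~1.2]{bk}, where the bound is $19$.

\begin{thm}\label{thm:path}
An induced path in the power graph of a finite power-chordal group has at most $15$ vertices. This bound is attained.
\end{thm}

We also obtain the following structural consequences.

\begin{cor}\label{cor:main}
Every quotient of a finite power-chordal group is power-chordal. A finite solvable power-chordal group has Fitting length at most $4$, and length $4$ occurs.
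\end{cor}

\section{Preliminaries}

\subsection{Notation}
All groups are finite, and $1$ counts as a prime power. We write $F(G)$ for the Fitting subgroup and $E(G)$ for the product of the components. If $E(G)=1$, then $C_G(F(G))\leq F(G)$. A \emph{$p$-node} is a node of order $p$, and the other nodes are \emph{$p'$-nodes}. The unique node of a non-trivial cyclic $p$-group $D$ is $\Omega(D)$. We identify an edge $\{X,Y\}$ of $\Delta(G)$ with the cyclic group $XY$. A \emph{partition} of a group is a set of subgroups such that each non-identity element lies in exactly one of them. Subgroups of power-chordal groups are clearly power-chordal.

\subsection{Coprime action}
We use the following standard facts~\cite{aschbacher,gorenstein}, the first one often without mention.
\begin{itemize}
\item[(P1)] Let $N\trianglelefteq G$ be solvable. A subgroup of $G/N$ of order prime to $|N|$ lifts isomorphically to some $A\leq G$, unique up to $N$-conjugacy, and $C_{G/N}(AN/N)=C_G(A)N/N$. A $p'$-automorphism of a $p$-group $P$ is trivial if it is trivial on $P/\Phi(P)$ or on all factors of an invariant normal series. If $P$ is cyclic, it is trivial or fixed-point-free.
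\item[(P2)] If $A\cong C_q^2$ acts on an $\F_p$-space $V$ and $q\neq p$, then $V$ is the sum of the spaces $C_V(Y)$ over the nodes $Y$ of $A$.
\item[(P3)] (Thompson) Let $A\times B$ act on a $p$-group $N$, where $A$ is a $p'$-group and $B$ is a $p$-group. If $A$ centralizes $C_N(B)$, then $A$ centralizes $N$.
\item[(P4)] (Hall--Higman, Shult; see~\cite[Section~36]{aschbacher}) Let $p,q,r$ be distinct, and let $W$ of order $r$ act non-trivially on a $q$-group $Q$, where $q$ is odd or $Q$ is abelian. If $Q\rtimes W$ acts on an $\F_p$-space $V$ with $Q$ faithful, then $C_V(W)\neq0$.
\item[(P5)] Let $B$ act faithfully on a group $X$ of prime order $q\neq p$, and let $X\rtimes B$ act on an $\F_p$-space $V$. Then $[V,X]$ is a free $\F_pB$-module. (Over a splitting field, $B$ permutes the non-trivial eigenspaces of $X$ semiregularly.)
\end{itemize}

\subsection{Finite simple groups}\label{sec:simple}
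The classification of finite simple groups enters only through the following part of the main theorem of~\cite{bk}. It also follows from~\cite[Theorems~1.1 and~1.2]{manna1}.

\begin{thm}[Brachter and Kaja]\label{thm:bk}
A non-abelian simple power-chordal group is isomorphic to $\psl_2(q)$, $\sz(q)$, $\alt(7)$ or $\psl_3(4)$.
\end{thm}

Standard properties of these groups are taken from~\cite{atlas,huppert,suzuki}. The tori of $\psl_2(q)$ have order $(q\pm1)/\gcd(2,q-1)$, those of $\pgl_2(q)$ have order $q\pm1$, and those of $\sz(q)$ have order $q-1$ or $q\pm\sqrt{2q}+1$. In each case the tori and the Sylow subgroups in the defining characteristic form a partition. If $q\geq5$ is odd and all tori of $\psl_2(q)$ have prime power order, then $q\in\{5,7,9,17\}$~\cite{suzuki}.

\begin{lem}\label{lem:char}
Let $q\geq11$ be prime, let $p=2$ or $p\nmid|\spl_2(q)|$, and let $\spl_2(q)$ act non-trivially on an $\F_p$-space $V$. If $x$ has order $3$, then $C_V(x)\neq0$. If $p=2$, then $\dim C_V(x)\geq2$.
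\end{lem}
\begin{proof}
Since the group is perfect, $V$ has a non-trivial composition factor over $\overline{\F}_p$. Let $\chi$ be its Brauer character. By the known tables~\cite{bonnafe,burkhardt}, either $\chi(1)=(q\pm1)/2$ and $|\chi(x)|\leq1$, or $\chi(1)\geq q-1$ and $|\chi(x)|\leq2$. The factor contributes $(\chi(1)+2\chi(x))/3$ to $\dim C_V(x)$. This is at least $1$, and it exceeds $1$ unless $q=11$ and $\chi(1)=5$. As $2$ has order $10$ modulo $11$, in that case there is a second non-trivial factor if $p=2$.
\end{proof}

\section{Induced cycles and subgroups of prime order}

\subsection{A criterion for chordality}
Consider the following condition on a group $G$.
\begin{itemize}
\item[(U)] The cyclic subgroups containing any given edge of $\Delta(G)$ form a chain.
\end{itemize}
Along an induced path or cycle of $\pow(G)$ with at least four vertices, the generated subgroups are non-trivial and distinct, and the inclusions between them alternate. Following~\cite{bk}, we call the vertices generating the smaller subgroups \emph{in-vertices} and the others \emph{out-vertices}. The next two lemmas refine the analysis of cycles in~\cite{doostabadi} and~\cite[Section~3]{bk}.

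\begin{lem}\label{lem:walk}
Assume (U). An induced path or cycle of $\pow(G)$ with at least four vertices, $k$ of them in-vertices, yields a walk through $k$ nodes of $\Delta(G)$ whose edges are distinct. For a cycle the walk is closed.
\end{lem}
\begin{proof}
An in-vertex $h$ of degree two lies in two incomparable cyclic groups. By (U) it has prime power order, and we assign $\Omega(\langle h\rangle)$ to it. Consecutive in-vertices generate incomparable subgroups of a cyclic group, so they are not $p$-elements for the same $p$. If the in-vertex $h$ is an end of the path, then the next in-vertex has degree two and is a $p$-element for some $p$. We then assign to $h$ a $p'$-node of $\langle h\rangle$. Now consecutive nodes form an edge, which lies in the group generated by the out-vertex between them. Different out-vertices are non-adjacent, so by (U) they give different edges.
\end{proof}

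\begin{lem}\label{lem:crit}
A group $G$ is power-chordal if and only if $\Delta(G)$ is a forest and (U) holds.
\end{lem}
\begin{proof}
Sufficiency follows from Lemma~\ref{lem:walk}. If the edge $\langle x\rangle\langle y\rangle$ lies in incomparable groups $\langle g\rangle$ and $\langle h\rangle$, then $(x,g,y,h)$ is an induced cycle. If $\langle x_1\rangle,\dots,\langle x_k\rangle$ is a cycle of $\Delta(G)$, then $(x_1,x_1x_2,x_2,\dots,x_k,x_kx_1)$ is an induced cycle.
\end{proof}

The nilpotent case was treated in~\cite{mcm}. We include a proof because the statement quoted in~\cite{bk} omits groups such as $C_3\times D_8$.

\begin{lem}\label{lem:nilp}
A nilpotent group is power-chordal if and only if it is admissible. In a power-chordal group, a non-cyclic $p$-subgroup is centralized by at most one $p'$-node.
\end{lem}
\begin{proof}
For groups of prime power order, $\Delta$ has no edges. Three prime divisors give a triangle. So consider $P\times Q$ with non-trivial Sylow subgroups $P$ and $Q$. Condition (U) says that the exponent is admissible and that, in each factor, the cyclic subgroups containing a given node form a chain. Cyclic groups, dihedral groups and groups of prime exponent have this chain property.

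Conversely, let the $q$-group $Q$ have the chain property and exponent greater than $q$. Take $z\in Z(Q)$ of order $q$. If $|g|>q$, then $\langle g\rangle$ and $\langle gz\rangle$ have the same order and contain $g^q$, so they coincide and contain $z$. Hence all elements of order greater than $q$ lie in one cyclic normal subgroup $\langle a\rangle$. Let $b\notin\langle a\rangle$ and $a^b=a^k$. Then $k\equiv1\pmod q$ and
\[
1=(ba)^q=a^{1+k+\dots+k^{q-1}}.
\]
For odd $q$ the exponent is $q$ modulo $q^2$, a contradiction. For $q=2$ every such $b$ is an involution inverting $a$. So $Q$ is cyclic or dihedral.

A non-cyclic group with the chain property thus has at least two nodes. Hence, given (U), the complete bipartite graph $\Delta(P\times Q)$ is a forest exactly when a factor is cyclic. The last claim follows because two nodes of a forest have at most one common neighbor.
\end{proof}

\begin{lem}\label{lem:suff}
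Each of the following implies that $G$ is power-chordal.
\begin{enumerate}
\item $\Delta(G)$ is a forest and the centralizer of each edge is power-chordal.
\item Some power-chordal subgroup contains all elements that are not of prime power order.
\item $G$ has a cyclic normal subgroup $J$ of prime power order, and $G/J$ has a partition whose members have power-chordal preimages.
\end{enumerate}
\end{lem}
\begin{proof}
The first two parts follow from Lemma~\ref{lem:crit}. In the third, $J$ is a clique, so an induced cycle stays connected when its vertices in $J$ are removed. Adjacent elements outside $J$ lie in the same preimage. Hence the whole cycle lies in one preimage.
\end{proof}

\subsection{Rooted trees}
\begin{dfn}
Let $\Delta(G)$ be a forest. A \emph{rooting} is a choice of one root in each component that is invariant under conjugation by $G$. The \emph{parent} of a node other than a root is its neighbor towards the root.
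\end{dfn}

Rootings exist. Indeed, the stabilizer of a component fixes its central node or edge, and it cannot swap the ends of an edge because their orders differ. We pick a fixed node in one component from each orbit and take its conjugates. Any one normal node may be prescribed as a root. By invariance,
\begin{equation}\label{eq:parent}
N_G(X)\leq N_G(Y)\quad\text{whenever $Y$ is the parent of $X$.}
\end{equation}
This strengthens the normalizer restrictions in~\cite[Sections~3 and~5]{bk}. Conversely, suppose the edges of $\Delta(G)$ are directed without directed cycles and with at most one edge leaving each node. Then $\Delta(G)$ is a forest, and if the directions are invariant, the sinks form a rooting.

The next lemma is our main tool. It and its corollary hold for every rooting.

\begin{lem}\label{lem:key}
Let $G$ be power-chordal, $N$ a $p$-subgroup, $U$ a $p$-node, and $D\leq C_G(U)$ a cyclic $q$-group with $q\neq p$. Suppose that $DU$ normalizes $N$ and $[N,D]\neq1$. Then $X=\Omega(D)$ does not centralize $N$, and $U$ is the parent of $X$.
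\end{lem}
\begin{proof}
Suppose that $C_N(U)$ normalizes $X$. Then it normalizes the edge $UX$, hence $UD$ by (U), and hence $D$. So $[C_N(U),D]\leq N\cap D=1$, contrary to (P3). Thus $C_N(U)$ does not normalize $X$. In particular $[N,X]\neq1$, and by~\eqref{eq:parent} the node $X$ is not the parent of $U$.
\end{proof}

\begin{cor}\label{cor:key}
Let $N$ be a normal $p$-subgroup of a power-chordal group $G$.
\begin{enumerate}
\item If the $p'$-node $X$ does not centralize $N$, then any $p$-node adjacent to $X$ is its parent, and $C_G(X)$ has a normal cyclic Sylow $p$-subgroup.
\item If $N$ is non-cyclic, then the $p'$-elements of $C_G(N)$ form a cyclic normal subgroup of prime power order.
\end{enumerate}
\end{cor}
\begin{proof}
In the first part, Lemma~\ref{lem:key} gives the claim on parents. So $C_G(X)$ has at most one $p$-node, and its cyclic $p$-subgroups form a chain by (U). In the second part, $C_G(N)$ has at most one $p'$-node by Lemma~\ref{lem:nilp}, so its cyclic $p'$-subgroups form a chain by (U).
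\end{proof}

\subsection{Quotients}
\begin{lem}\label{lem:quot}
Let $N$ be a normal $p$-subgroup of a power-chordal group $G$. Then $\bar G=G/N$ is power-chordal. If $N$ is non-cyclic, then $\Delta(\bar G)$ has a rooting with the following properties.
\begin{itemize}
\item[\rm(R1)] If $X$ is a $p'$-node and $p$ divides $|C_G(X)|$, then $\bar X$ is not the child of a $p'$-node.
\item[\rm(R2)] If a $p$-node has a parent, this is the image of the unique $p'$-node centralizing $N$.
\end{itemize}
\end{lem}
\begin{proof}
By induction we may assume that $|N|=p$ or that $N$ is non-cyclic. Call a $p'$-node \emph{passive} if it centralizes $N$ and \emph{active} otherwise. If $|N|=p$, make $N$ a root. If $N$ is non-cyclic, there is at most one passive node, and we make it a root. By this choice and Corollary~\ref{cor:key}, no $p'$-node with a neighbor of order $p$ is the child of a $p'$-node.

We direct the edges of $\Delta(\bar G)$. An edge between $p'$-nodes lifts to $G$, uniquely up to conjugacy, and inherits the direction from child to parent. Now let $X$ be a $p'$-node and let $\bar U=U/N$ be a $p$-node adjacent to $\bar X$.
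\begin{itemize}
\item If $X$ is active, put $\bar X\to\bar U$. Here $\bar X$ determines $\bar U$ by Corollary~\ref{cor:key} and (P1).
\item If $X$ is passive, then it centralizes $U$. If $U$ is non-cyclic, put $\bar U\to\bar X$. Here $U$ determines $X$ by Lemma~\ref{lem:nilp}.
\item If $X$ is passive and $U$ is cyclic, put $\bar X\to\bar U$. Here $X$ determines $U$, by (U) for the edge $NX$.
\end{itemize}
At most one edge leaves each node. Along edges between $p'$-nodes, the distance of a lift from its root decreases. A directed walk starting at a $p$-node has at most two steps. So there is no directed cycle, $\Delta(\bar G)$ is a forest, and we have a rooting. It satisfies (R1) and (R2) if $N$ is non-cyclic.

It remains to check (U). If $XY$ is an edge between $p'$-nodes, then $C_G(XY)$ is a $p'$-group and maps isomorphically onto $C_{\bar G}(\bar X\bar Y)$. So consider an edge $\bar X\bar U$ as above, with $|X|=q$. By (P1), each cyclic overgroup is the image of a cyclic group $D=D_p\times D_q$ with $X\leq D_q$ and $D_p\neq1$. If $X$ is active, all these groups $D$ contain $X$ and its parent, so they form a chain.

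Let $X$ be passive. Then $D_q$ centralizes $N$ by Lemma~\ref{lem:key}. So the groups $D_q$ form a chain by (U), and $ND_p\times D_q$ is admissible. If $ND_p$ is non-cyclic, it is dihedral or of exponent $p$, so its cyclic quotient $ND_p/N$ has order $p$ and $ND_p=U$. Hence, if $U$ is non-cyclic, the overgroups are the groups $\bar U\bar D_q$. If $U$ is cyclic, all groups $ND$ are cyclic and contain the edge $NX$. In both cases we get a chain.
\end{proof}

\section{Finite groups with chordal power graph}
We go through three cases: $E(G)=1$ with $F(G)$ cyclic, $E(G)\neq1$, and $F(G)$ non-cyclic. They lead to the types A, B and C.

\subsection{Solvable groups with cyclic Fitting subgroup}
\begin{lem}\label{lem:A}
A power-chordal group with $E(G)=1$ and $F(G)$ cyclic is of type A. All groups of type A are power-chordal.
\end{lem}
\begin{proof}
We may assume $G\neq1$. The group $F=F(G)$ is admissible and $G/F\leq\aut(F)$ is abelian. Write $F=P\times Q$, where $P$ belongs to the largest prime $p$ dividing $|F|$. A Sylow $p$-subgroup $P_1$ of $G$ centralizes $Q$, so $P_1F$ is nilpotent and normal. Thus $P_1=P$ and $G=P\rtimes N$. If $Q=1$, then $N$ is cyclic and (A1) holds. Otherwise $N=Q_0\rtimes B$, where $Q_0\geq Q$ is a Sylow $q$-subgroup and $B$ is abelian and faithful on $F$. We have $[Q_0,B]\leq Q$ and $C_{Q_0}(P)=O_q(PQ_0)=Q$. If $B$ centralizes $Q$, then $N=Q_0\times B$ is nilpotent, $C_N(P)=Q$, and (A1) holds.

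So let $C_Q(B)=1$. Then $Q_0=Q\rtimes Q_1$, where $Q_1=C_{Q_0}(B)$ is faithful on $P$ and hence cyclic. Put $Z=\Omega(P)$ and $X=\Omega(Q)$.

Suppose $Q_1=1$. If $C_B(P)$ or $C_B(Q)$ is trivial, then $B$ is cyclic. Otherwise there is a path $Y_1,Z,X,Y_2$ with $Y_1,Y_2\leq B$. Its ends are not adjacent and have no common neighbor, so $B$ has prime power order. In both cases Lemma~\ref{lem:nilp} gives (A2).

Suppose $Q_1\neq1$, and put $W=\Omega(Q_1)$. As $Q_1\times B$ is admissible, $B$ is an $r$-group. A node $Y\leq C_B(P)$ would not be normalized by $X$, and all its $X$-conjugates would be adjacent to both $Z$ and $W$. So $B$ is faithful on $P$ and cyclic. Lemma~\ref{lem:key}, applied to the action of $B\times W$ on $Q$, shows that $B$ is faithful on $Q$. This is (A3).

For the converse we use Lemma~\ref{lem:suff}. In (A1) we may assume $P\neq1$. Then $G/C_N(P)$ is partitioned by the images of $P$ and of the conjugates of $N$, and the preimages are admissible. In (A2), a node outside $P\times Q$ is conjugate to some $Y\leq B$, and $C_G(Y)$ is $PB$, $QB$ or $B$. If $B$ contains an edge, then $B$ is cyclic and one end of the edge has centralizer $B$, so it is a leaf. After removing such leaves, every node other than $Z$ and $X$ has degree at most one. So $\Delta(G)$ is a forest. Up to conjugacy, the centralizers of its edges are among $PQ$, $PC_B(P)$, $QC_B(Q)$ and $B$. In (A3), every edge contains $Z$ or a conjugate of $\Omega(B)$. These nodes have the cyclic admissible centralizers $PQ$ and $Q_1B$, so they are leaves.
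\end{proof}

\subsection{Groups with a component}
\begin{lem}\label{lem:as}
An almost simple power-chordal group $H$ is isomorphic to $\psl_2(q)$, $\pgl_2(q)$, $\sz(q)$, $\M$, $\alt(7)$, $\psl_3(4)$ or $\psl_3(4)\rtimes\langle\tau\rangle$.
\end{lem}
\begin{proof}
The socle $S$ is given by Theorem~\ref{thm:bk}. The group $\sym(7)$ is excluded because it contains $\sym(3)\times C_2^2$ and, more precisely, $\sym(3)\times\alt(4)$, in which three $2$-nodes are adjacent to four $3$-nodes.

\paragraph{Case $S=\psl_3(4)$:}
The group $\pgl_3(4)$ contains $\F_4^2\rtimes\gl_2(4)$. The center of $\gl_2(4)$ acts non-trivially on $\F_4^2$ and is adjacent to several $2$-nodes, contrary to Corollary~\ref{cor:key}. So, up to conjugacy, $H/S$ lies in the four-group generated by the field and graph automorphisms. Suppose that $H$ contains a field or graph involution $t$. Then $C_S(t)$ is $\psl_3(2)$ or $\alt(5)$. A $3$-node $Y$ of $C_S(t)$ is not normal in it, and $C_S(Y)$, which has order $9$, does not centralize $t$. This contradicts~\eqref{eq:parent}. Hence $H$ is $S$ or $S\rtimes\langle\tau\rangle$.

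\paragraph{Case $S=\psl_2(q)$ or $\sz(q)$:}
Let $\ell$ be the characteristic, and regard $\psl_2(4)$ as $\psl_2(5)$. Suppose that $H$ contains an $r$-node $X$ of field automorphisms. Write $q=q_0^r$ and let $S_0\leq C_S(X)$ be $\psl_2(q_0)$ or $\sz(q_0)$, respectively.

Let $r\neq\ell$. Each $\ell$-node of $S_0$ lies in a unique Sylow $\ell$-subgroup of $S$, which $X$ normalizes but does not centralize. By Lemma~\ref{lem:key}, each of these several nodes is the parent of $X$, which is absurd. So $r=\ell$, $S=\psl_2(q)$ and $q_0\geq3$. An $\ell'$-node $Y$ of $S_0$ is not normal in $S_0$, so $N_H(Y)\leq N_H(X)$ by~\eqref{eq:parent}. Then the torus of $S$ containing $Y$ lies in $C_S(X)\leq\pgl_2(q_0)$. This is impossible, as its order exceeds $q_0+1$.

Thus $H$ contains no field automorphism. So $H$ is $S$ or $\pgl_2(q)$, or else $q=q_0^2$ is odd, $|H:S|=2$, and $H$ contains the maps $g_a\colon x\mapsto ax^{\varepsilon q_0}$ of the projective line for all non-squares $a$ and both $\varepsilon=\pm1$. The map $g_a^2$ is multiplication by $a^{1+\varepsilon q_0}$. For primitive $a$ it has order $q_0-\varepsilon$, and it has the $q_0+\varepsilon$ square roots $g_{ab}$ with $b^{q_0+\varepsilon}=1$ (such $b$ are squares). If $q_0>3$, choose $\varepsilon$ so that the even number $q_0-\varepsilon$ is not a power of $2$. By (U), at least four square roots of one element then lie in a cyclic group, a contradiction. So $q_0=3$ and $H=\M$.
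\end{proof}

\begin{lem}\label{lem:B}
A power-chordal group with $E(G)\neq1$ is of type B. All groups of type B are power-chordal.
\end{lem}
\begin{proof}
Let $L$ be a component. Its order has at least three prime divisors. Suppose that $C_G(L)$ contains distinct nodes $X$ and $X'$, and take a node $Y\leq L$ whose order differs from $|X|$ and $|X'|$. As $\Delta(G)$ has no $4$-cycle, $Y$ is the only node of its order in $L$, so it is central in $L$. But then $X$, $Y$ and a node of $L$ of a third order form a triangle. So $J=C_G(L)$ has at most one node, and it is a cyclic $p$-group by Lemma~\ref{lem:nilp}. It follows that $L=E(G)$, that $J=F(G)$, and that $H=G/J$ is almost simple with socle $S\cong L/Z(L)$. By Lemma~\ref{lem:quot}, $H$ is listed in Lemma~\ref{lem:as}. In particular $|G:LJ|\leq2$.

If $J=1$, we are done by Lemma~\ref{lem:nilp}. Let $J\neq1$ and $Z=\Omega(J)$. If $p$ is odd, the Sylow $2$-subgroups of $C_G(Z)$ are dihedral or elementary abelian, so $C_G(Z)/J$ contains none of $\sz(q)$, $\psl_3(4)$ and $\M$.

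\paragraph{Case $Z$ central:}
All $p'$-elements centralize $J$. So nilpotent subgroups of $H$ have nilpotent, hence admissible, preimages. Applied to the tori and to $C_3^2\times\langle\tau\rangle$, this gives (B1) or (B3), unless $H=\alt(7)$. In that case $J$ is central, and the subgroup $C_3\times C_2^2$ of $H$ shows that $p\leq3$. If $p=3$, the preimage of this $C_3$ is cyclic. A $2$-element inverting the $C_3$ acts non-trivially on the preimage and fixes $J$, contrary to (P1). If $p=2$, the preimage of $C_2^2$ has order at least $8$ and an automorphism of order $3$, so it is elementary abelian. Hence $|J|=2$, and $L$ is not the double cover of $\alt(7)$, which has a unique involution. This is (B4).

\paragraph{Case $Z$ not central:}
Now $p$ is odd, the elements outside $LJ$ invert $J$, and $H$ is $\M$ or $\pgl_2(q)$ with $q$ odd. In the second case let $T_1,T_2$ be tori of $H$ with $4\mid|T_1|$ and $4\nmid|T_2|$. As $|T_2|$ is admissible, $|T_2|/2$ is a prime power. Suppose that $T_1$ is not a $2$-group. The preimage of $T_1\cap S$ is abelian, so $p$ is the only odd prime dividing $|T_1|$. A Sylow $2$-subgroup $D$ of the preimage of $T_1$ is cyclic and centralizes a $p$-node by (P1). But $D$ acts non-trivially on $J$ and $\Omega(D)$ acts trivially, contrary to Lemma~\ref{lem:key}. So the tori of $S$ have prime power order and $q\in\{5,7,9,17\}$. Unless $S=\psl_2(5)$, the group $S$ has elements of order $4$, which forces $|J|=p$. This is (B2).

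\paragraph{The converse:}
We use Lemma~\ref{lem:suff}. In (B1), and in (B2) with $H\neq\M$, take the partition from Section~\ref{sec:simple}. The preimage of a Sylow subgroup in the defining characteristic is a $p$-group or the direct product of $J$ and an elementary abelian group, so it is admissible. This settles (B1). In (B2), the preimage of $T_1$ satisfies (A1). The preimage of $T_2$ is $D_{2|J|}\times R$ with $R$ cyclic of order $3$, $5$ or $9$. In this group every edge contains $\Omega(R)$ and has a cyclic admissible centralizer. If $H=\M$ in (B2), then $C_G(J)$ satisfies (B1), and all elements outside it are $2$-elements.

In (B3), the centralizer in $H$ of a node of odd order is elementary abelian or conjugate to $C_3^2\times\langle\tau\rangle$~\cite{atlas}. So the centralizer of a node of odd order in $G$ is the direct product of a cyclic $2$-group and an elementary abelian group of odd order. It is admissible, and the node has at most one neighbor. In $C_2\times\alt(7)$, every element order is a prime power or a product of two primes, so (U) holds. Every edge contains a $2$-node, and each non-central $2$-node has just one neighbor, so $\Delta$ is a forest.
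\end{proof}

\subsection{Non-cyclic Fitting subgroup: the fixed point conditions}
For the rest of this section, $P=O_p(G)$ is non-cyclic and $H=G/P$. By Corollary~\ref{cor:key} we may assume that the $p'$-elements of $C_G(P)$ form a cyclic $c$-group $J$. If $J\neq1$, we put $Z=\Omega(J)$, which is a bound node. A $p'$-node that is not bound is called \emph{free}. A free node has no neighbor of order $p$, either in $G$ or in $H$.

\begin{lem}\label{lem:F}
The group $G$ is power-chordal if and only if $H$ is power-chordal and (F1), (F2) and (F3) hold.
\end{lem}
\begin{proof}
Let $G$ be power-chordal, and root $\Delta(H)$ as in Lemma~\ref{lem:quot}. Each component of $\Delta_{p'}(H)$ has exactly one node that is not the child of a $p'$-node, so (R1) gives (F1). In (F2), the subgroup $S$ exists by Corollary~\ref{cor:key}. The order of $C_G(XS)$ has only two prime divisors and $S$ is a central Sylow subgroup. So this group is nilpotent, hence admissible. Condition (F3) follows from Lemmas~\ref{lem:nilp} and~\ref{lem:key}.

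Conversely, direct each component of $\Delta_{p'}(H)$ towards one of its nodes, chosen to be bound if possible. Direct the edges of $\Delta_{p'}(G)$ like their images. The tail of such an edge is free, so its centralizer embeds in $H$. Hence only one edge leaves it, and (U) holds for that edge. Direct the edges between $p$-nodes and $Z$ towards $Z$. Any other edge joins a bound node $X\neq Z$ to the node $\Omega(S)$ from (F2), and we direct it away from $X$. Its centralizer is $C_G(XS)$, so (U) holds for it. At most one edge leaves each node and there is no directed cycle, so $\Delta(G)$ is a forest.

It remains to check (U) for an edge $ZU$ with $|U|=p$. A cyclic overgroup has the form $D_p\times D_c$. Here $D_c\leq J$ by (F3), and $D_p\leq C_G(J)$. If the group $T$ in (F3) has exponent $p$, then $D_p=U$ and we have a chain. Otherwise $T$ is dihedral of order at least $8$ and $J=Z$. No non-trivial element of odd order in $C_G(J)/J$ centralizes the dihedral group $P$. So either $C_G(J)/J\cong T$, or $P$ is a four-group and $C_G(J)/J\cong\sym(4)$. In both groups, the cyclic subgroups containing a given involution form a chain.
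\end{proof}

\begin{lem}\label{lem:Hsuff}
The groups in (H1)--(H4) are power-chordal.
\end{lem}
\begin{proof}
For (H1) and (H4), see Lemmas~\ref{lem:A} and~\ref{lem:B}. In (H2), each edge has a cyclic admissible centralizer and its $q'$-node is a leaf. In (H3), either the kernel and the complements form a partition, or all elements outside $K$ have prime power order. So Lemma~\ref{lem:suff} applies.
\end{proof}

\subsection{Non-cyclic Fitting subgroup: the possible quotients}
Now let $G$ be power-chordal. We must show that $H$ is listed in (H1)--(H4). All nodes below are nodes of $H$, rooted as in Lemma~\ref{lem:quot}. The Fitting subgroup $K$ of $H$ is a $p'$-group containing $J$.

The group $H$ acts on $V=P/\Phi(P)$, and the $p'$-elements of the kernel are those of $J$. A $p'$-node with a non-zero fixed vector is bound. Moreover,
\begin{equation}\label{eq:dim}
\dim C_V(g)\leq1\quad\text{for every $p'$-element $g\in H\setminus J$.}
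\end{equation}
To see this, we may assume that $g$ has prime power order, and we lift it to $G$. If $C_P(g)\neq1$, then $\Omega(\langle g\rangle)$ does not centralize $P$ by Lemma~\ref{lem:key}, so $C_P(g)$ is cyclic by Corollary~\ref{cor:key}.

\begin{lem}\label{lem:lines}
Let $A\cong C_q^2$, with $q\neq p$, lie in the image of $H$ in $\gl(V)$. Then $V$ is a direct sum of at least $2$ and at most $q+1$ lines $C_V(Y)$, where $Y$ is a node of $A$ and is the kernel of $A$ on that line. In particular $q$ divides $p-1$. Every $q$-subgroup of the image that centralizes $A$ is abelian of rank at most $2$.
\end{lem}
\begin{proof}
If $C_V(A)\neq0$, then~\eqref{eq:dim} gives $C_V(Y)=C_V(A)$ for all nodes $Y$ of $A$, and $A$ acts trivially by (P2). So $C_V(A)=0$, and (P2) gives the decomposition. A $q$-group centralizing $A$ preserves each line, and by~\eqref{eq:dim} it is faithful on the sum of any two.
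\end{proof}

If $E(H)=1$ and $K$ is cyclic, then (H1) holds by Lemma~\ref{lem:A}. The next three lemmas treat the other cases.

\begin{lem}\label{lem:H2}
If $E(H)=1$ and $K$ is a non-cyclic $q$-group, then (H2) holds.
\end{lem}
\begin{proof}
No $q'$-node $W$ centralizes $K$. By Corollary~\ref{cor:key}, $C_H(W)$ has a normal cyclic Sylow $q$-subgroup, and any $q$-node adjacent to $W$ is its parent. Together with (P4) and (R1), this gives:
\begin{itemize}
\item[($*$)] if $q$ is odd and a $\{p,q\}'$-node acts non-trivially on $K/J$, then it is bound and fixed-point-free on $K$.
\end{itemize}
It suffices to find the abelian subgroup of $K/J$ and to show that $H/K$ is a cyclic $q'$-group of prime power order, or that $q=2$ and $H/K\cong\sym(3)$. The centralizer conditions in (H2) then follow from the above and Lemma~\ref{lem:nilp}.

\paragraph{Case $K/J$ cyclic:}
Here $1<J<K$. By (P1), $H/K$ is faithful on $Z\times\Omega(K/J)$, so $H=K\rtimes B$ with $B\leq C_{q-1}^2$. We may assume that $q$ is odd. No $p$-node of $B$ centralizes $K/J$. Otherwise it would act non-trivially on $Z$ and have a parent in $K$ other than $Z$, contrary to (R2).

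A subgroup $C_r^2$ of $B$ would contain a node centralizing $K/J$, whence $r\neq p$. It would also contain a node centralizing $Z$ but not $K/J$, contrary to ($*$). So $B$ is cyclic. Suppose that $B$ contains a node $W$ and its parent $W'$. Then $|W|\neq p$ by (R2). As $W$ has no neighbor in $K$, it acts non-trivially on $K/J$ and is bound. So $|W'|=p$ by (R1). Now $WW'$ is faithful on $\Omega(K/J)$, and (P5) gives $\dim C_V(W)\geq p$, contrary to~\eqref{eq:dim}. Hence $B$ has prime power order.

\paragraph{Case $K/J$ non-cyclic:}
Put $\tilde K=K/J\leq\gl(V)$. We find the abelian subgroup together with an $H$-invariant section $C_q^2$ of $\tilde K$. If $\tilde K$ has no normal subgroup $C_q^2$, then $q=2$ and $\tilde K$ has a cyclic subgroup of index $2$~\cite[Theorem~5.4.10]{gorenstein}. We then take the Frattini quotient. Otherwise let $A\cong C_q^2$ be normal in $\tilde K$. Then $A_0=C_{\tilde K}(A)$ has index at most $q$, and it is abelian of rank $2$ by Lemma~\ref{lem:lines}. If $A_0$ is characteristic in $\tilde K$, so is $A$, and we take $A$. If not, $\tilde K$ is non-abelian with two abelian maximal subgroups, and we take $\tilde K/Z(\tilde K)$.

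No $q'$-node centralizes this section, since its fixed points in $K$ form a cyclic group. So $H/K\cong\Lambda/O_q(\Lambda)$ for some $\Lambda\leq\gl_2(q)$. This finishes the case $q=2$.

Let $q$ be odd. Lemma~\ref{lem:lines} gives $p\geq2q+1$, so $p\nmid|H|$. By ($*$), all $q'$-nodes are bound and fixed-point-free on $K$. An involution would therefore invert $K$ and $A$. It would preserve a line $C_V(Y)$ on which $A$ acts by a character of order $q$, and this character would equal its inverse. So $|\Lambda|$ is odd. Then $\Lambda$ is triangular if $q$ divides its order, and abelian otherwise. Hence $H/K$ is an abelian $q'$-group. If it is non-trivial, it is a Frobenius complement and thus cyclic. By (F1) it has prime power order.
\end{proof}

\begin{lem}\label{lem:H3}
If $E(H)=1$ and $K$ is neither cyclic nor of prime power order, then (H3) holds.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:nilp}, $K=D\times Q$, where $Q\neq1$ is a cyclic $q$-group and $D$ is non-cyclic and is dihedral or of prime exponent. Put $X=\Omega(Q)$. All nodes of $K$ lie in one component $\mathcal T$ of $\Delta_{p'}(H)$. By (F1) and (P2), some node of $D$ acts trivially on $V$. So $J\neq1$, $D$ is a $c$-group, and all nodes of $\mathcal T$ other than $Z$ are free. If $D$ has exponent $c$, then (P2) applied to $D/Z$ shows that $D\cong C_c^2$.

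If $c=2$, elements of odd order centralize $D$, because they normalize $Z$. By Corollary~\ref{cor:key} they form a cyclic normal subgroup, which must be $Q$. So $H=Q\rtimes T$ for a $2$-group $T$ with $C_T(Q)=D$, and (H3) holds.

Let $c$ be odd. The kernel $H_0$ of the action on $Z\times D/Z\times X$ stabilizes a normal series of $K$. So $H_0/Z(K)$ is nilpotent and $K$ lies in the hypercenter of $H_0$. Hence $H_0=K$ and $H/K\leq C_{c-1}^2\times C_{q-1}$. In particular, at most one of $c$ and $q$ divides $|H/K|$.

\paragraph{Case $H$ is not a $\{c,q\}$-group:}
Let $W$ be any $\{c,q\}'$-node, and write $D=Z\times Y$ with $Y$ invariant under $W$. We claim that $W$ is fixed-point-free on $K$. As there is no triangle, $W$ acts non-trivially on $X$ or $Y$. If $|W|\neq p$, then $W$ is bound by (P4), so it is not in $\mathcal T$ and the claim holds. If $|W|=p$, then $W$ centralizes neither of the free nodes $X$ and $Y$. By (P5), $V$ is a free $\F_pW$-module, so the preimage of $W$ in $G$ does not have exponent $p$. It is neither cyclic nor dihedral, since $XY$ is faithful on $V$. By Lemma~\ref{lem:nilp} it does not centralize $Z$, and the claim follows.

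Suppose that $c$ or $q$ divides $|H/K|$. By (P1), $W$ has a neighbor $Y'\not\leq K$ of that order. This node is centralized by $Z$ or by $X$, neither of which normalizes $W$. By~\eqref{eq:parent}, $Y'$ is the parent of $W$, contrary to (R1) or (R2). So $H$ is a Frobenius group with kernel $K$. Its complement is abelian, hence cyclic and admissible.

\paragraph{Case $H$ is a $\{c,q\}$-group:}
If $H/K$ is a $c$-group, then $H=Q\rtimes T$ with $C_T(Q)=D$, as required. Otherwise $H=D\rtimes T$ for a $q$-group $T$ with $C_T(D)=Q$. Suppose that $g\in T\setminus Q$ centralizes a node of $D$. Then $X'=\Omega(\langle g\rangle)$ differs from $X$ by Lemma~\ref{lem:key}. All nodes of $XX'\cong C_q^2$ lie in $\mathcal T$ and are free, contrary to (P2).
\end{proof}

\begin{lem}\label{lem:H4}
If $E(H)\neq1$, then (H4) holds.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:B}, $H$ is of type B. So $L=E(H)$ is quasisimple and $K$ is cyclic of prime power order. The group $L$ acts non-trivially on $V$.

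Suppose first that $K\neq1$. A node of $L$ whose order does not divide $|K|$ is not normal, so it is a child of $\Omega(K)$. By (R1) and (R2):
\begin{itemize}
\item[($**$)] such a node is free, or else it has order $p$ and $J\neq1$.
\end{itemize}
If $p=2$, this gives $J\neq1$. The preimage in $G$ of a Sylow $2$-subgroup of $L$ then centralizes $Z$. It is not dihedral, because $P$ is a non-cyclic normal subgroup of index at least $4$. So it is elementary abelian and centralizes $P$. Then $L$ acts trivially on $V$, a contradiction. Thus $p$ is odd. If $|K|$ were odd, $L$ would contain a four-group with only free nodes, contrary to (P2). So $K\neq1$ implies that $p$ is odd and $K$ is a $2$-group. Let $\tilde L\leq\spl(V)$ be the image of $L$.

\paragraph{Case $p=2$:}
Here $K=1$, so $H$ is almost simple and faithful on $V$. By Lemma~\ref{lem:lines} it contains no $C_r^2$ with $r$ odd. So $H$ is $\psl_2(2^f)$, $\sz(2^f)$, or $\psl_2(q)$ or $\pgl_2(q)$ with $q$ prime. Lemma~\ref{lem:char} and~\eqref{eq:dim} give $q\leq7$. In $\pgl_2(7)$, (P5) for the subgroup $C_7\rtimes C_6$ contradicts~\eqref{eq:dim}. The remaining groups are listed in (H4).

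\paragraph{Case $p$ odd, $\tilde L$ contains a four-group:}
By Lemma~\ref{lem:lines} we have $\dim V\leq3$. Equality holds because $\spl_2(p)$ has no four-group. A central involution would embed the perfect group $\tilde L$ in $\spl_2(p)$, so $\tilde L$ is simple. It contains no $C_2^3$, so it is $\psl_2(q)$ with $q$ odd or $\alt(7)$.

Let $\psl_2(q)\leq\gl_3(p)$ with $q\geq5$ odd. If $p\nmid q$, then $q\leq7$, because a Borel subgroup has orbits of length $(q-1)/2$ on the non-trivial characters of its normal subgroup of order $q$. If $p\mid q$, then $q=p$, because $\gl_3(p)$ has no abelian subgroup of order $p^3$ and $(p^2+1)/2$ does not divide its order. This rules out $\psl_2(9)$ and hence $\alt(7)$. It also gives $p\geq5$, since neither $5$ nor $7$ divides $|\gl_3(3)|$.

By (P4) for $\alt(4)\leq\tilde L$, some $3$-node of $L$ is bound. So $K=1$ by ($**$), and $H$ is $\psl_2(q)$ or $\pgl_2(q)$ with $q\in\{5,7,p\}$. Its tori are $p'$-groups. Every node in a torus fixes a non-zero vector: involutions are not scalar, and elements of odd order are conjugate to their inverses and act in odd dimension. By (F1) the tori have prime power order. Hence $H=\psl_2(q)$ with $q\in\{5,7,17\}$.

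\paragraph{Case $p$ odd, $\tilde L$ contains no four-group:}
The Sylow $2$-subgroups of $\tilde L$ are generalized quaternion. So $\tilde L$ is not simple, and $L/Z(L)$ has dihedral Sylow $2$-subgroups. As $H$ is of type B, this forces $L\cong\tilde L\cong\spl_2(q)$ with $q$ odd. Now $\Omega(K)=Z(L)$ acts non-trivially on $V$, so $J=1$. By ($**$), $p\nmid|L|$ and all nodes of odd order in $L$ are free. Then $q$ is prime by (P2), $q\leq7$ by Lemma~\ref{lem:char}, and $q\neq7$ by (P4) for $C_7\rtimes C_3$. So $L\cong\spl_2(5)$.
\end{proof}

Lemmas~\ref{lem:A} and~\ref{lem:B} settle the types A and B, and Lemmas~\ref{lem:F}--\ref{lem:H4} settle type C. This proves Theorem~\ref{thm:main}.

All cases of (H4) occur. Examples are $\F_q^2\rtimes\spl_2(q)$ and $\F_q^4\rtimes\sz(q)$ for even $q$ with admissible tori, the groups $\F_2^3\rtimes\gl_3(2)$ and $\F_4^2\rtimes\Sigma\mathrm{L}_2(4)$, the groups $\F_p^3\rtimes\Omega_3(p)$ for $p\in\{5,7,17\}$, and the Frobenius group $\F_{11}^2\rtimes\spl_2(5)$.

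\begin{proof}[Proof of Corollary~\ref{cor:main}]
It suffices to factor out a minimal normal subgroup $N$. If $N$ is abelian, use Lemma~\ref{lem:quot}. Otherwise $G$ is of type B and $N=E(G)$. Then $G/N$ has a cyclic $p$-subgroup of index at most $2$, so it is a $2$-group or satisfies (A1).

Groups of type A are metabelian, and the groups in (H2) and (H3) have Fitting length at most $3$. This gives the bound. It is attained by the Frobenius group $\F_7^2\rtimes H$, where $H\leq\spl_2(7)$ is the binary octahedral group. Here $H$ satisfies (H2) and no node is bound.
\end{proof}

\section{Beyond the classification: the longest induced path}
As in~\cite[Section~5]{bk}, the elements at one end of a long path normalize the subgroups further along it. In our setting this is~\eqref{eq:parent}, and Lemma~\ref{lem:key} gives the additional restriction needed for the sharp bound.

\begin{lem}\label{lem:depth}
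Let $G$ be power-chordal, and let $X_0,\dots,X_4$ be a path in $\Delta(G)$ such that $X_0$ is normal of order $c$. Then $O_c(G)$ is non-cyclic and $X_1$ is normal in $G$.
\end{lem}
\begin{proof}
Make $X_0$ a root. By~\eqref{eq:parent}, $X_j$ normalizes $X_i$ for $i<j$. If $j\geq2$ and $|X_j|\neq c$, then $X_j$ acts non-trivially on $X_0$, so it has no child of order $c$ by Corollary~\ref{cor:key}. A node of order $c$ has no such child either. Thus $X_3$ and $X_4$ are $c'$-nodes, and $X_3X_4$ is faithful on $X_0$.

Suppose $|X_2|\neq c$. Then $[X_2,X_4]\leq X_2\cap C_G(X_0)=1$. The nodes $X_2$ and $X_4$ are not adjacent, so they have the same order. The non-cyclic group $X_2X_4$ then contains a node centralizing $X_0$. This node is a common neighbor of $X_0$ and $X_3$, which is impossible. So $|X_2|=c$, and $X_4$ acts non-trivially on $X_2$.

Now $G'$ contains $X_0$ and $X_2$ and is not cyclic, and $|G:C_G(X_0)|>2$. The first fact excludes that $E(G)=1$ with $F(G)$ cyclic, and the second excludes type B. So $P=O_p(G)$ is non-cyclic for some $p$.

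Suppose $p\neq c$. Then $X_0$ is the only $p'$-node centralizing $P$. If $|X_4|=p$, then $X_4$ is the parent of $X_3$ by Corollary~\ref{cor:key}, which is false. So $|X_4|\neq p$, and (P4) for $X_2\rtimes X_4$ gives $C_P(X_4)\neq1$. Then $X_0$ and $X_4$ have a common neighbor, a contradiction. Hence $p=c$. Since $X_1$ has two neighbors of order $p$, Corollary~\ref{cor:key} shows that it centralizes $P$ and is normal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
An induced path with $16$ vertices has $8$ in-vertices. By Lemma~\ref{lem:walk}, some component of the forest $\Delta(G)$ then contains a path with $8$ nodes. The stabilizer of this component contains all its nodes, so we may replace $G$ by the stabilizer. A central node $X_0$ of the component is now normal. It lies in the middle of a longest path, so there is a path
\[
Y_3,\ Y_2,\ Y_1,\ X_0,\ X_1,\ X_2,\ X_3,\ X_4.
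\]
By Lemma~\ref{lem:depth}, $O_{|X_0|}(G)$ is non-cyclic and $X_1$ is normal. The lemma then applies to $X_1,X_0,Y_1,Y_2,Y_3$, so $O_{|X_1|}(G)$ is non-cyclic too. Hence $F(G)$ is not admissible, contrary to Lemma~\ref{lem:nilp}.

For sharpness, let $P=\langle a,b\rangle$ be non-abelian of order $19^3$ and exponent $19$, and let $J=\langle z\rangle$ have order $37$. Put
\[
G=(P\times J)\rtimes\langle g\rangle,\qquad |g|=18,\qquad a^g=a^4,\qquad b^g=b^{-4},
\]
where $\langle g\rangle$ is faithful on $J$. Note that $4$ has order $9$ modulo $19$. The involution $t=g^9$ satisfies $C_P(t)=\langle a\rangle$, and the element $w=g^6$ of order $3$ is fixed-point-free on $P$.

The quotient $H=C_{37}\rtimes C_{18}$ satisfies (A1). The bound nodes are $J$ and the conjugates of $\langle t\rangle$. The components of $\Delta(H)$ are the single node $J$ and the conjugates of the edge $\langle tw\rangle$, so (F1) holds. We have $C_G(t)=\langle a\rangle\rtimes\langle g\rangle$ and $C_G(ta)=\langle ta\rangle$, which gives (F2). Condition (F3) holds because $P$ and $J$ are Sylow subgroups of prime exponent. So $G$ is power-chordal.

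Consider the path
\[
g^2,\ w,\ wt,\ t,\ ta,\ a,\ az,\ z
\]
and its conjugate under $b$. The element $b$ centralizes $z$ and normalizes none of $\langle w\rangle$, $\langle t\rangle$ and $\langle a\rangle$, so the seven nodes involved are distinct. The two paths therefore join at $z$ to an induced path with $15$ vertices.
\end{proof}

An induced cycle with more than $16$ vertices contains an induced path with $16$ vertices. This gives a last consequence.

\begin{cor}
The power graph of a finite group is chordal if and only if it has no induced cycle with between $4$ and $16$ vertices and no induced path with $16$ vertices. The path cannot be replaced by a shorter one.
\end{cor}

\end{document}
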